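\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sharpthm}{Sharpness Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\bf T}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ops}{\overline{\psi}}
\newcommand{\ups}{\underline{\psi}}

\begin{document}
\begin{center}
{\LARGE\bf Optimal transportation in a rough pressure field}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study optimal transportation on the flat torus for the action of the
Lagrangian $|v|^2/2+P(x,t)$. Wolansky showed that the optimal orbits of
measures are carried by a flow if $P$ is $C^1$ and semiconcave in $x$. Here
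$P$ is only lower semicontinuous and may take the value $+\infty$. We assume
that its mean over a ball of radius $r$ exceeds its value at the center by at
most $\kappa(t)\sigma(r)$, with $\kappa$ integrable.

If $\int_0dr/\sqrt{\sigma(r)}=\infty$, the optimal orbits are carried by a
flow of homeomorphisms for arbitrary end measures of finite cost, and the
Monge problem has a unique solution when the initial measure is absolutely
continuous. In particular, an upper bound on the Laplacian of $P$ alone gives
a bi-Lipschitz flow. The integral condition is sharp: whenever it fails, in
dimension at least two, there is a $C^1$ pressure of this class for which the
Monge problem from Lebesgue measure to itself has no solution.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let a cloud of non-interacting particles move on the torus
$\Omega=\R^n/\mathbb Z^n$ under a given force $\nabla_xP$. A potential motion
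of the cloud is described by
\begin{equation}\label{hj}
\psi_t+\tfrac12|\nabla_x\psi|^2=P
\end{equation}
and $\rho_t+\nabla_x\cdot(\rho\nabla_x\psi)=0$. Suppose that we know only the
distributions of mass $\mu_0$ at time $0$ and $\mu_1$ at time $T$, and that we
select the motion by least action. Does the position of a particle at one
moment determine its whole trajectory?

Natural pressure fields are often far from smooth. The gravitational
potential of a prescribed probability distribution $\nu_t$ solves
$\Delta_xP=1-\nu_t$. For $n\ge2$ it may be infinite on a dense set, and in
general its Hessian has no one-sided bound. What remains is the inequality
$\Delta_xP\le1$. A formal computation suggests that this could be enough.
Along the characteristics of a smooth solution of \eqref{hj},
\[
\frac{d}{dt}\Delta_x\psi+|D_x^2\psi|^2=\Delta_xP ,
\]
so an upper bound on $\Delta_xP$ restricts the whole velocity gradient. Our
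aim is to prove a statement of this kind without any smoothness, and to find
how far the bound on $P$ can be relaxed.

\subsection{Historical Background}
For $P\equiv0$ the question is the Monge--Kantorovich problem with quadratic
cost, solved in $\R^n$ by Brenier [B1]. Wolansky [W] considered $P\in C^1$ and
proved that the Lagrangian, Eulerian and Kantorovich formulations have the
same value. If, in addition, $P(x,t)-C(t)|x|^2$ is concave in $x$, he showed
that the optimal orbits of measures are transported on $(0,T)$ by the flow of
a locally Lipschitz field, whatever the end measures.

Bernard and Buffoni [BB] independently obtained such a flow for $C^2$ Tonelli
Lagrangians on compact manifolds. They related it to Mather's graph theorem
[Mat], and solved the Monge problem for absolutely continuous $\mu_0$. Fathi
and Figalli [FF] treated non-compact manifolds; see also [V, Chapters 8--10].
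These results rest on a semiconcavity bound in every direction, on uniqueness
for the Euler--Lagrange equation, or on both. For Sobolev potentials, Figalli
and Mandorino [FM] studied properties which hold along almost every minimizing
curve.

There is a parallel in Riemannian geometry, where a bound on $D^2P$
corresponds to a bound on sectional curvature and a bound on $\Delta P$ to a
bound on Ricci curvature. The counterpart of the computation above is the
starting point of Colding and Naber [CN]. Rajala and Sturm [RS] proved that
${\rm RCD}(K,\infty)$ spaces are essentially non-branching, and Deng [D] that
${\rm RCD}(K,N)$ spaces are non-branching. These theorems suggested our
hypothesis, but we do not use them.

\subsection{Objectives and main results}
Throughout, $P:\Omega\times[0,T]\to(-\infty,\infty]$ is lower semicontinuous.
It is bounded below, so we may assume $P\ge0$ whenever convenient. Set
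\[
A_s^t(\g)=\int_s^t\Big[\tfrac12|\dot\g|^2+P(\g(\tau),\tau)\Big]d\tau,\qquad
J(x,y,s,t)=\inf_{\g(s)=x,\ \g(t)=y}A_s^t(\g),
\]
with $A_s^t(\g)=\infty$ if $\g\notin H^1$. We write $A=A_0^T$ and
$J(x,y)=J(x,y,0,T)$. An {\em orbit} $\mu$ is a weakly continuous family of
probability measures $\mu_{(t)}$, $0\le t\le T$, which solves
$\partial_t\mu+\nabla_x\cdot(v\mu)=0$ for some {\em velocity}
$v\in L^2(\mu_{(t)}dt)$. As in [W], we compare four problems.
\begin{description}
\item[L:] ${\cal L}$ is the infimum of
$\iint(\frac12|v|^2+P)\,d\mu_{(t)}dt$ over all orbits from $\mu_0$ to $\mu_1$
and their velocities.
\item[E:] ${\cal E}$ is the supremum of
$\int\phi(\cdot,T)\,d\mu_1-\int\phi(\cdot,0)\,d\mu_0$ over all {\em
sub-solutions}, that is, Lipschitz functions with
$\phi(y,t)-\phi(x,s)\le J(x,y,s,t)$ for $s<t$.
\item[M:] ${\cal M}$ is the infimum of $\int J(x,\T(x))\,d\mu_0$ over Borel
maps with $\T_\#\mu_0=\mu_1$.
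\item[K:] ${\cal K}$ is the infimum of $\int J\,d\lambda$ over {\em plans},
that is, measures $\lambda$ on $\Omega\times\Omega$ with marginals
$\mu_0,\mu_1$.
\end{description}

We replace the regularity and concavity assumptions of [W] by the mean value
inequality described in the abstract. The results, stated precisely in
Section~\ref{results}, are as follows.
\begin{description}
\item[1)] If $\int_0dr/\sqrt{\sigma}=\infty$, all minimizers of {\bf L} are
transported by one flow of homeomorphisms.
\item[2)] Under the same condition, {\bf L}, {\bf K} and {\bf M} have unique
solutions if $\mu_0$ is absolutely continuous.
\item[3)] If $P(x,t)-\kappa(t)|x|^2$ is superharmonic in $x$, the flow is
bi-Lipschitz. This covers the gravitational potential of any weakly
continuous family $\nu_t$.
\item[4)] If $\int_0dr/\sqrt\sigma<\infty$ and $n\ge2$, both 1) and 2) can
fail, even for $P\in C^1$ and uniform end measures.
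\end{description}
For $\sigma(r)=r^2|\log r|^\beta$ near $0$, the positive results therefore
hold exactly when $\beta\le2$. To our knowledge, 1)--4) are new even for
$P\in C^1$. The gain over [BB] and [FF] lies in the regularity of $P$. We do
not treat their general manifolds and Lagrangians, nor the singular initial
measures allowed in [FF].

The proofs of 1)--3) come from one estimate. Given two optimal trajectories at
distance at most $r$, spread each over a tube of radius $r$. The hypothesis
bounds the cost of doing so. Where the tubes overlap, replace the two
velocities by their mean. The density, and hence the potential term, is
unchanged, while the kinetic energy drops. Optimality then bounds the
difference of the two velocities.

The ingredients have precedents. Marchal [Mar] averaged variations over
spheres to exclude collisions in the $N$-body problem. Tubes around a
trajectory appear in [W, Section 4.2]. Comparing a minimizer of a convex
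problem with its translates is a method of Brenier [B2]; see also [S].

Section~\ref{orbits} collects known facts on measures on curves.
Section~\ref{mixing} contains the estimate just described, and
Section~\ref{proofs} the proofs of the theorems.

\begin{center}{\bf List of symbols and definitions}\end{center}
\begin{itemize}
\item $I=[0,T]$, $I_0=(0,T)$, $\Omega_I=\Omega\times I$.
\item $d$ is the distance on $\Omega$, and $R=\sqrt n$. Functions on $\Omega$
are identified with periodic functions on $\R^n$. A ball of radius $R$
contains a period cell.
\item $B$ is the unit ball of $\R^n$, and
$f^{[r]}(x)=|B|^{-1}\int_Bf(x+rh)\,dh$.
\item $e_t(\g)=\g(t)$ for $\g\in C(I;\Omega)$.
\item A {\em path measure} is a Borel probability measure $\eta$ on
$C(I;\Omega)$. Its action is $A(\eta)=\int A\,d\eta$. It is {\em optimal} if
it minimizes the action subject to $(e_0)_\#\eta=\mu_0$ and
$(e_T)_\#\eta=\mu_1$.
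\item A curve is {\em minimal} if $A(\g)=J(\g(0),\g(T))<\infty$.
\end{itemize}

\section{Orbits of measures and measures on curves}\label{orbits}
Nothing in this section is new. We first recall the superposition principle
[AGS, Theorem 8.2.1]. It applies to $\Omega$ through an isometric embedding in
$\R^{2n}$.

\begin{lemma}\label{super}
If $\mu$ is an orbit with velocity $v$, there is a path measure $\eta$,
concentrated on absolutely continuous solutions of $\dot\g=v(\g,t)$, with
$(e_t)_\#\eta=\mu_{(t)}$ for all $t\in I$. In particular
$A(\eta)=\iint(\frac12|v|^2+P)\,d\mu_{(t)}dt$.
\end{lemma}

\begin{corollary}\label{average}
Let $A(\eta)<\infty$. Let $v(x,t)$ be the conditional mean of $\dot\g(t)$
given $(\g(t),t)=(x,t)$, with respect to $\eta\otimes dt$. Then $v$ is a
velocity of the orbit $(e_t)_\#\eta$, and there is a path measure
$\tilde\eta$ with the same orbit such that
\[
A(\tilde\eta)=A(\eta)-\frac12\iint|\dot\g(t)-v(\g(t),t)|^2\,dt\,d\eta .
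\]
\end{corollary}
\begin{proof}
Integrating $\frac d{dt}\phi(\g(t),t)$ against $\eta\otimes dt$, for a test
function $\phi$, gives the continuity equation. Take $\tilde\eta$ from
Lemma~\ref{super}. The potential terms of $\eta$ and $\tilde\eta$ agree, and
$\dot\g-v$ is orthogonal to $v$ in $L^2(\eta\otimes dt)$.
\end{proof}

The next proposition is proved in the Appendix.

\begin{proposition}\label{basic}
We have ${\cal K}={\cal L}={\cal E}=\min A(\eta)$, the minimum being taken
over path measures from $\mu_0$ to $\mu_1$. If $P\in C^1(\Omega_I)$, then
{\bf E} has a maximizer. If ${\cal K}<\infty$, then:
\begin{description}
\item[(a)] Optimal path measures are concentrated on minimal curves. The
optimal plans are the measures $(e_0,e_T)_\#\eta$, and the minimizers of
{\bf L} are the orbits $(e_t)_\#\eta$, with $\eta$ optimal.
\item[(b)] Let $\eta$ be optimal and $s<t$. Then $(e_s,e_t)_\#\eta$ is an
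optimal plan for the cost $J(\cdot,\cdot,s,t)$. Every optimal plan with the
same marginals equals $(e_s,e_t)_\#\eta'$ for some optimal $\eta'$.
\end{description}
\end{proposition}

We shall also use the following consequence of [BGMS, Theorems 1 and 3].

\begin{proposition}\label{bgms}
Let $c:\Omega\times\Omega\to[0,\infty]$ be Borel, and let $\lambda$ be an
optimal plan for $c$, of finite cost, between $\mu_0$ and $\mu_1$.
\begin{description}
\item[(a)] $\lambda$ is concentrated on a Borel set, any two points
$(x_i,y_i)$ of which satisfy
$c(x_1,y_1)+c(x_2,y_2)\le c(x_1,y_2)+c(x_2,y_1)$.
\item[(b)] If $c$ is finite $\mu_0\otimes\mu_1$-a.e., there are Borel
functions $f,g:\Omega\to[-\infty,\infty)$ such that $f(x)+g(y)\le c(x,y)$
everywhere, with equality $\lambda$-a.e.
\end{description}
\end{proposition}

\section{Main results}\label{results}
\begin{definition}
A {\em modulus} is a nondecreasing function $\sigma$ on $(0,R]$ such that
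$\sigma(r)/r^2$ is nonincreasing and at least $1$. The pressure $P$ is {\em of
class $(\sigma,\kappa)$}, where $0\le\kappa\in L^1_{loc}(I_0)$, if for a.e.\
$t$
\begin{equation}\label{mean}
P^{[r]}(x,t)\le P(x,t)+\kappa(t)\sigma(r)\qquad
\text{for all }x\in\Omega,\ 0<r\le R .
\end{equation}
\end{definition}
If $P(x,t)-\kappa(t)|x|^2$ is superharmonic on $\R^n$, and in particular if it
is concave, then $P$ is of class $(r^2,\kappa)$.

\begin{mainthm}
Let $P$ be lower semicontinuous and of class $(\sigma,\kappa)$, where
\begin{equation}\label{osgood}
\int_0^R\frac{dr}{\sqrt{\sigma(r)}}=\infty .
\end{equation}
Let $\mu_0,\mu_1$ be probability measures for which the common value
${\cal K}={\cal L}={\cal E}$ is finite. Then there is a closed set
$\Gamma\subset C(I;\Omega)$ which carries every optimal path measure and has
the following properties, where $K^{(t)}=e_t(\Gamma)$.
\begin{description}
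\item[i)] Distinct curves of $\Gamma$ do not meet at any time in $I_0$. Thus
$\T_s^t(\g(s))=\g(t)$ defines a Borel map $\T_s^t:K^{(s)}\to K^{(t)}$ for
$s\in I_0$, $t\in I$. For $s,t\in I_0$ these maps form a flow of
homeomorphisms. If $s,t\in[2\delta,T-2\delta]$ and $x\ne y$ are in $K^{(s)}$,
then
\begin{equation}\label{flowest}
\left|\int_{d(x,y)}^{d(\T_s^tx,\,\T_s^ty)}\frac{dr}{\sqrt{\sigma(r)}}\right|
\le C_\delta|t-s|^{1/2},
\end{equation}
where $C_\delta$ depends only on $n,T,\delta$ and
$\int_\delta^{T-\delta}\kappa$. For $\sigma=r^2$, the map $\T_s^t$ is
therefore bi-Lipschitz with constant $\exp(C_\delta|t-s|^{1/2})$. If $P$ is
bounded, then $\Gamma$ is compact and $\T_s^0,\T_s^T$ are continuous.
\item[ii)] Let $\mu$ be any minimizer of {\bf L}, $s\in I_0$ and
$t\in I\setminus\{s\}$. Then $\mu_{(s)}$ is concentrated on $K^{(s)}$ and
$(\T_s^t)_\#\mu_{(s)}=\mu_{(t)}$. The map $\T_s^t$ induces the only optimal
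plan between these measures for the action between the times $s$ and $t$.
\item[iii)] Suppose that $\kappa\in L^1(0,T/2)$ and that $\mu_0$ is absolutely
continuous. Then {\bf L} and {\bf K} have unique minimizers, and the optimal
plan is induced by a Borel map. Hence {\bf M} has a $\mu_0$-a.e.\ unique
solution and ${\cal M}={\cal K}={\cal L}={\cal E}$. If $\sigma=r^2$, then
$\mu_{(t)}$ is absolutely continuous for every $t<T$.
\item[iv)] Suppose that $P\in C^1(\Omega_I)$, and let $\psi$ be any maximizer
of {\bf E}. Then one can take
\begin{equation}\label{calib}
\Gamma=\{\g:\ A(\g)=\psi(\g(T),T)-\psi(\g(0),0)\}.
\end{equation}
At every point of $K_0=\{(x,t):t\in I_0,\ x\in K^{(t)}\}$, the function $\psi$
is differentiable and satisfies \eqref{hj}. The field $v=\nabla_x\psi$ is
continuous on $K_0$, and its integral curves in $K_0$ are exactly the arcs of
curves of $\Gamma$. On the support of any minimizer of {\bf L}, $v$ does not
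depend on $\psi$. If $\sigma=r^2$, then, locally uniformly in $t\in I_0$,
\begin{equation}\label{loglip}
|v(x,t)-v(y,t)|\le C\,d(x,y)\log\frac{eR}{d(x,y)},\qquad x,y\in K^{(t)} .
\end{equation}
\end{description}
\end{mainthm}

\begin{sharpthm}
Let $n\ge2$ and let $\sigma$ be any modulus for which \eqref{osgood} fails.
There are $P\in C^1(\Omega_I)$ and a constant $C$ with
\begin{equation}\label{second}
|P(x+h,t)+P(x-h,t)-2P(x,t)|\le C\sigma(|h|),\qquad 0<|h|\le R,
\end{equation}
so that $P$ is of class $(\sigma,C)$, for which the following holds. If
$\mu_0=\mu_1$ is Lebesgue measure, the only optimal plan is the image of
Lebesgue measure under $y\mapsto(2y,y)$. Problem {\bf M} has no solution.
Moreover, {\bf L} has a unique minimizer $\mu$, and for $0<s<T/3$ and
$2T/3<t<T$ no optimal plan from $\mu_{(s)}$ to $\mu_{(t)}$ is induced by a
map.
\end{sharpthm}

\noindent{\bf Remark (i):} The pressure of the Sharpness Theorem is $C^{1,1}$
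in $x$ for each fixed $t$. So some control of $\kappa$ in time is necessary,
and we understand the function $C(t)$ of [W] to be locally integrable.

\noindent{\bf Remark (ii):} The end maps in i) start from an interior time. A
map from $\mu_0$ to $\mu_{(t)}$ need not exist if $\mu_0$ has atoms.

\noindent{\bf Remark (iii):} Under the concavity assumption of [W], the field
$v$ is locally Lipschitz. In the class $(r^2,\kappa)$ this is false, although
the flow is still bi-Lipschitz. An example is given in the Appendix.

\section{Mixing two trajectories}\label{mixing}
In this section and in Sections~\ref{aux}--\ref{mainproof}, $P$ is of class
$(\sigma,\kappa)$. For $0<r\le R$ and a Lipschitz function
$\theta:I\to[0,1]$, set
\[
D(\theta,r)=\frac{r^2}2\int_I\dot\theta^2\,dt
+\sigma(r)\int_{\{\theta>0\}}\kappa\,dt .
\]
We shall mostly use
$\theta_{a,b,\ell}(t)=(1-{\rm dist}(t,[a,b])/\ell)_+$, for which
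\begin{equation}\label{cutoff}
D(\theta_{a,b,\ell},r)\le\frac{r^2}\ell
+\sigma(r)\int_{I\cap[a-\ell,b+\ell]}\kappa\,dt .
\end{equation}

\begin{lemma}\label{tube}
If $A(\g)<\infty$, then
$|B|^{-1}\int_BA(\g+r\theta h)\,dh\le A(\g)+D(\theta,r)$. The same holds on
any subinterval of $I$.
\end{lemma}
\begin{proof}
Since $h$ has mean zero and $|h|\le1$, the mean of
$|\dot\g+r\dot\theta h|^2$ is at most $|\dot\g|^2+r^2\dot\theta^2$. Where
$\theta>0$, the mean of $P(\g+r\theta h,t)$ is
$P^{[r\theta]}(\g,t)\le P(\g,t)+\kappa(t)\sigma(r)$.
\end{proof}

\begin{lemma}[Mixing Lemma]\label{mix}
Let $\g_1,\g_2$ have finite action and let $D(\theta,r)<\infty$. Assume that
$\theta=1$ and $d(\g_1,\g_2)\le r$ on $[a,b]$. Let $\eta$ be the law of
$\g_i+r\theta h$, where $(i,h)$ is uniformly distributed on
$\{1,2\}\times B$. Then there is a path measure $\tilde\eta$, with the same
orbit as $\eta$, such that
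\[
A(\tilde\eta)\le\frac{A(\g_1)+A(\g_2)}2+D(\theta,r)
-2^{-n-3}\int_a^b|\dot\g_1-\dot\g_2|^2dt .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{tube}, $A(\eta)$ is at most the sum of the first two terms on
the right. Take $v$ and $\tilde\eta$ from Corollary~\ref{average}. For
$t\in(a,b)$, choose lifts $x_1,x_2\in\R^n$ of $\g_1(t),\g_2(t)$ with
$|x_1-x_2|\le r$. Both balls $x_i+rB$ contain the ball $B'$ of radius $r/2$
about $(x_1+x_2)/2$. Since $\dot\theta(t)=0$, for a.e.\ such $t$ we have
\begin{align*}
\frac12\int|\dot\g(t)-v(\g(t),t)|^2d\eta
&=\frac1{4|rB|}\sum_{i=1}^2\int_{x_i+rB}|\dot\g_i(t)-v(y,t)|^2dy\\
&\ge\frac{|B'|}{4|rB|}\cdot\frac{|\dot\g_1(t)-\dot\g_2(t)|^2}2 .
\end{align*}
As $|B'|/|rB|=2^{-n}$, integration over $(a,b)$ gives the result.
\end{proof}

\begin{definition}
Two minimal curves $\g_1,\g_2$ form an {\em optimal pair} if
\[
A(\g_1)+A(\g_2)\le J(\g_1(0),\g_2(T))+J(\g_2(0),\g_1(T)).
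\]
\end{definition}

\begin{corollary}\label{energy}
Let $\g_1,\g_2$ be an optimal pair with $d(\g_1,\g_2)\le r\le R$ on $[a,b]$,
and let $[a-\ell,b+\ell]\subset I_0$. Then
\[
\int_a^b|\dot\g_1-\dot\g_2|^2dt\le
2^{n+3}\Big[\frac{r^2}\ell+\sigma(r)\int_{a-\ell}^{b+\ell}\kappa\,dt\Big].
\]
\end{corollary}
\begin{proof}
Use Lemma~\ref{mix} with $\theta=\theta_{a,b,\ell}$, which vanishes at $0$ and
$T$. Then $\tilde\eta$ connects $\frac12\sum\delta_{\g_i(0)}$ to
$\frac12\sum\delta_{\g_i(T)}$. Every plan between these measures is a convex
combination of the two matchings. Hence
$A(\tilde\eta)\ge\frac12(A(\g_1)+A(\g_2))$, and \eqref{cutoff} completes the
proof.
\end{proof}

\section{Proof of main results}\label{proofs}
\subsection{On the distance between two trajectories}\label{aux}
We state here the lemmas needed for the Main Theorem. They are proved in
Section~\ref{auxproof}. The first one extracts the information contained in
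estimates such as Corollary~\ref{energy}.

\begin{definition}\label{control}
Let $0\le k\in L^1(\R)$, $\delta>0$ and $\Lambda:(0,R]\to[1,\infty)$. An $H^1$
function $z:I'\to[0,R]$ on a compact interval $I'\subset I$ is {\em
$(\Lambda,k,\delta)$-controlled} if
\begin{equation}\label{contr}
\int_a^b\dot z^2dt\le\Lambda(r)
\Big[\frac{r^2}\ell+\sigma(r)\int_{a-\ell}^{b+\ell}k\,dt\Big]
\end{equation}
whenever $0<\ell\le\delta$, $0<r\le R$, and $z\le r$ on $[a,b]\subset I'$.
\end{definition}

Let $k^*(t)$ be the supremum of the means of $k$ over intervals containing
$t$, and set $H=\delta^{-1}+\sqrt{k^*}$. The Hardy--Littlewood inequality
$|\{k^*>\alpha^2\}|\le2\|k\|_1/\alpha^2$ gives
\begin{equation}\label{maximal}
\int_s^tH\le\frac{t-s}\delta
+\int_0^\infty\min\Big(t-s,\frac{2\|k\|_1}{\alpha^2}\Big)d\alpha
\le\frac{t-s}\delta+3\sqrt{\|k\|_1(t-s)} .
\end{equation}
Let also $\Phi(z)=\int_z^Rdr/\sqrt{\sigma(r)}\in[0,\infty]$ for
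$z\in[0,R]$.

\begin{lemma}\label{doubling}
Let $z$ be $(\Lambda,k,\delta)$-controlled on $I'$.
\begin{description}
\item[(a)] If $z\le r$ on $[a,b]\subset I'$, $z(a)=r/2$ and $z(b)=r>0$, then
\[
\frac r{\sqrt{\sigma(r)}}\le12\,\Lambda(r)\int_a^bH\,dt .
\]
\item[(b)] If $\Lambda$ is constant, then
$\Phi(z(s))\le\Phi(z(t))+C|t-s|^{1/2}$ for all $s,t\in I'$, where $C$ depends
only on $\Lambda,T,\delta$ and $\|k\|_1$.
\end{description}
\end{lemma}

Corollary~\ref{energy} degenerates at $t=0$. The next lemma replaces it
there. The price is a factor which depends on the starting points and is
bounded in the mean.

\begin{lemma}\label{endpoint}
Assume $\kappa\in L^1(0,T/2)$. Let $Y\subset\Omega$ be compact, $g\in C(Y)$,
and
\[
u(x)=\min_{y\in Y}\,[J(x,y)-g(y)] .
\]
Let $\Gamma_u$ be the set of curves with $\g(T)\in Y$ and
$A(\g)=u(\g(0))+g(\g(T))<\infty$. If $u\not\equiv\infty$, then
$u\in L^1(\Omega)$, and there are Borel functions $G_r\ge0$, $0<r\le R$, with
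$\int_\Omega G_r\,dx\le1$ and the following properties.
\begin{description}
\item[(a)] Any $\g_1,\g_2\in\Gamma_u$ form an optimal pair, and
$d(\g_1,\g_2)$ is $(\Lambda,\kappa1_{(0,T/2)},T/4)$-controlled on $[0,T/4]$,
where
\[
\Lambda(r)=2^{n+3}\big(1+\max_iG_r(\g_i(0))\big).
\]
\item[(b)] If $\sigma=r^2$, then $\sup_rG_r<\infty$ a.e.
\end{description}
\end{lemma}

\begin{lemma}\label{series}
Let $\alpha_j\ge0$ with $\sum\alpha_j=\infty$, and let $G_j\ge0$ with
$\int_\Omega G_j\,dx\le1$. Then $\sum_j\alpha_j/(1+G_j)=\infty$ a.e.\ on
$\Omega$.
\end{lemma}

The last lemma is needed only for \eqref{loglip}. It is a known consequence of
the Lewy--Stampacchia inequality, which was applied to Kantorovich potentials
in [GM]. We include a short proof.

\begin{lemma}\label{sandwich}
Let $f_-\le f_+$ be continuous on $\Omega$, with $\Delta f_+\le c$ and
$\Delta f_-\ge-c$ in distributions, $c\ge0$. Then there is $f\in C^1(\Omega)$
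with $f_-\le f\le f_+$ and $|\Delta f|\le c+1$.
\end{lemma}

\subsection{Proof of auxiliary results}\label{auxproof}
\begin{proof}[Proof of Lemma~\ref{doubling}]
(a) Write $\Lambda=\Lambda(r)$, $\tau=b-a$ and $\ell=8\Lambda\tau$. If
$\ell>\delta$, then $r/\sqrt{\sigma(r)}\le1<8\Lambda\tau/\delta$ and we are
done. Otherwise, the Cauchy--Schwarz inequality and \eqref{contr} give, for
every $t\in[a,b]$,
\[
\frac{r^2}{4\tau}\le\int_a^b\dot z^2
\le\frac{r^2}{8\tau}+\Lambda\sigma(r)(\tau+2\ell)k^*(t).
\]
Since $\tau+2\ell\le17\Lambda\tau$, we get
$r^2/\sigma(r)\le136\Lambda^2\tau^2k^*(t)$. Take square roots and average over
$t\in[a,b]$.

(b) We may assume $z(s)<z(t)$ and, reversing time if necessary, $s<t$. Let
$r_j=2^{-j}z(t)$. For each $j\ge0$ with $r_j\ge z(s)$, let $t_j$ be the first
time in $[s,t]$ at which $z=r_j$. Then $z\le r_j$ on $[s,t_j]$. Whenever
$t_{j+1}$ is defined, part (a) and the inequality
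$\sigma(r/2)\ge\sigma(r)/4$ give
\[
\Phi(r_{j+1})-\Phi(r_j)\le\frac{r_j}{\sqrt{\sigma(r_j)}}
\le12\Lambda\int_{t_{j+1}}^{t_j}H .
\]
By \eqref{maximal}, the sum of these terms is at most $C(t-s)^{1/2}$. This
proves the claim if $z(s)=0$. Otherwise there is a last index $N$, and
$r_N/2<z(s)\le r_N$. Apply \eqref{contr} on $[s,t_N]$ with $\ell=\delta$, and
use $r_N^2\le\sigma(r_N)$:
\[
\Phi(z(s))-\Phi(r_N)\le\frac{2(r_N-z(s))}{\sqrt{\sigma(r_N)}}
\le2\big[\Lambda(\delta^{-1}+\|k\|_1)(t-s)\big]^{1/2}.
\]
Adding this term to the sum completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{endpoint}]
The function $u$ is lower semicontinuous and bounded below, and
\begin{equation}\label{lower}
A(\g)\ge u(\g(0))+g(\g(T))\qquad\text{whenever }\g(T)\in Y .
\end{equation}
It follows that any two curves of $\Gamma_u$ form an optimal pair. Set
\[
m(r)=\inf_{0<\ell\le T/4}
\Big[\frac{r^2}\ell+\sigma(r)\int_0^\ell\kappa\,dt\Big]>0 .
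\]
If $u(x)<\infty$, some $\g\in\Gamma_u$ starts at $x$. Apply \eqref{lower} to
the curves $\g+r\theta_{0,0,\ell}h$ and use Lemma~\ref{tube}. This yields
\begin{equation}\label{umean}
u^{[r]}\le u+m(r)\qquad\text{on }\Omega .
\end{equation}
Taking $r=R$ at one point where $u$ is finite, we see that $u\in L^1(\Omega)$.
Define $G_r=(u-u^{[r]})_+/m(r)$. Since $u$ and $u^{[r]}$ have the same
integral, \eqref{umean} gives
\[
\int_\Omega(u-u^{[r]})_+\,dx=\int_\Omega(u^{[r]}-u)_+\,dx\le m(r),
\]
that is, $\int G_r\le1$. Note that $G_r$ is finite wherever $u$ is finite.

(a) Let $z=d(\g_1,\g_2)$, so that $|\dot z|\le|\dot\g_1-\dot\g_2|$ a.e.
Suppose that $z\le r$ on $[a,b]\subset[0,T/4]$ and that $\ell\le T/4$. Denote
by $W$ the bracket in \eqref{contr}, with $k=\kappa1_{(0,T/2)}$. If
$a\ge\ell$, take $\theta=\theta_{a,b,\ell}$, so that $\theta(0)=0$. If
$a<\ell$, take $\theta=\theta_{0,b,\ell}$, so that $\theta(0)=1$; in this case
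$m(r)\le W$. In both cases $\theta(T)=0$ and $D(\theta,r)\le W$.

Integrate \eqref{lower} against the measure $\tilde\eta$ of Lemma~\ref{mix}.
In the first case we get $A(\tilde\eta)\ge\frac12\sum_iA(\g_i)$. In the second
case, with $x_i=\g_i(0)$, we get
\[
A(\tilde\eta)\ge\frac12\sum_i\big[u^{[r]}(x_i)+g(\g_i(T))\big]
\ge\frac12\sum_iA(\g_i)-W\max_iG_r(x_i).
\]
Comparison with the upper bound of Lemma~\ref{mix} gives \eqref{contr}.

(b) Here $m(r)=cr^2$ for a constant $c>0$. Letting $r\to0$ in \eqref{umean},
we find $\Delta u\le2(n+2)c$ in distributions. So $\nu=\Delta u$ is a finite
signed measure on $\Omega$. The derivative in $\rho$ of the mean of $u$ over
the sphere $x+\rho\,\partial B$ is $\nu(x+\rho B)/(n|B|\rho^{n-1})$. At each
Lebesgue point $x$ of $u$ we therefore have
\[
|u^{[r]}(x)-u(x)|\le C_nr^2\sup_{0<\rho\le R}\rho^{-n}|\nu|(x+\rho B).
\]
The supremum is finite a.e.\ by the maximal inequality.
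\end{proof}

\begin{proof}[Proof of Lemma~\ref{series}]
Let $V$ be the set where the sum is at most $N$. By Cauchy--Schwarz,
\[
|V|^2\le\int_V(1+G_j)\,dx\int_V\frac{dx}{1+G_j}\le2\int_V\frac{dx}{1+G_j}.
\]
Multiplying by $\alpha_j$ and summing gives $|V|^2\sum\alpha_j\le2N$. Hence
$|V|=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sandwich}]
Let $f$ minimize the convex and coercive functional
$\int_\Omega[\frac12|\nabla f|^2+(c+1)|f-f_+|]\,dx$ on $H^1(\Omega)$. Then
$\Delta f=(c+1)\xi$, where $|\xi|\le1$ and $\xi={\rm sign}(f-f_+)$ on
$\{f\ne f_+\}$. In particular $f\in C^1$. On the open set $\{f>f_+\}$ we have
$\Delta(f-f_+)\ge1$, so $f-f_+$ has no positive maximum. On $\{f<f_-\}$ we
have $\Delta(f_--f)\ge1$, so $f_--f$ has no positive maximum either.
\end{proof}

\subsection{Proof of the Main Theorem}\label{mainproof}
\noindent{\bf i)} Let $\g_1,\g_2$ be an optimal pair and $z=d(\g_1,\g_2)$. By
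Corollary~\ref{energy}, $z$ is
$(2^{n+3},\kappa1_{[\delta,T-\delta]},\delta)$-controlled on
$[2\delta,T-2\delta]$. Lemma~\ref{doubling}(b) gives
\begin{equation}\label{pair}
\Phi(z(s))\le\Phi(z(t))+C_\delta|t-s|^{1/2},\qquad
s,t\in[2\delta,T-2\delta].
\end{equation}

Let $\Gamma$ be the closure of the union of the supports of all optimal path
measures. If $\eta_1,\eta_2$ are optimal, so is $(\eta_1+\eta_2)/2$. By
Propositions~\ref{basic}(a) and \ref{bgms}(a), this measure is concentrated on
a set of curves any two of which form an optimal pair. That set is dense in
${\rm supp}\,\eta_1\cup{\rm supp}\,\eta_2$. Hence every pair of curves of
$\Gamma$ is a uniform limit of optimal pairs. By \eqref{osgood}, $\Phi$ is a
homeomorphism of $[0,R]$ onto $[0,\infty]$, so \eqref{pair} holds for all
pairs in $\Gamma$.

Since $\Phi(z)=\infty$ only for $z=0$, two curves which satisfy \eqref{pair}
for every $\delta$ and meet at a time $s\in I_0$ must coincide. So $e_s$ is
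injective on $\Gamma$. By the Lusin--Souslin theorem, $K^{(s)}$ and
$\T_s^t=e_t\circ e_s^{-1}$ are Borel. Inequality \eqref{pair}, used in both
directions, is \eqref{flowest}. It shows that $\T_s^t$ and its inverse
$\T_t^s$ are continuous for $s,t\in I_0$.

If $P$ is bounded, all minimal curves lie in one sublevel set of $A$, which is
compact. Then $\Gamma$ is compact, $e_s^{-1}$ is continuous, and so are
$\T_s^0$ and $\T_s^T$.

\medskip\noindent{\bf ii)} By Proposition~\ref{basic}, $\mu$ is the orbit of
an optimal path measure, and every optimal plan between $\mu_{(s)}$ and
$\mu_{(t)}$ is the joint law of $\g(s)$ and $\g(t)$ under an optimal path
measure. All these measures are carried by $\Gamma$, on which
$\g(t)=\T_s^t(\g(s))$.

\medskip\noindent{\bf iii)} Let $\eta$ be optimal. Since ${\cal K}<\infty$, we
have $J(\cdot,y)\not\equiv\infty$ for $\mu_1$-a.e.\ $y$. For such $y$,
Lemma~\ref{endpoint} with $Y=\{y\}$ gives $J(\cdot,y)\in L^1(\Omega)$. As
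$\mu_0$ is absolutely continuous, $J$ is finite $\mu_0\otimes\mu_1$-a.e. Take
$f,g$ from Proposition~\ref{bgms}(b) for the plan $(e_0,e_T)_\#\eta$.

We truncate $g$ in the manner of [FF]. By Lusin's theorem there are increasing
compact sets $Y_N$, with $\mu_1(Y_N)\to1$, on which $g$ is finite and
continuous. Fix $N$ with $\mu_1(Y_N)>0$ and apply Lemma~\ref{endpoint} with
$Y=Y_N$. We have $f\le u$, and $A(\g)=f(\g(0))+g(\g(T))<\infty$ for
$\eta$-a.e.\ $\g$. By \eqref{lower}, $\eta$-a.e.\ curve ending in $Y_N$
belongs to $\Gamma_u$.

Suppose that two distinct curves $\g_1,\g_2\in\Gamma_u$ start at the same
point $x$, and let $z=d(\g_1,\g_2)$. They form an optimal pair, so $z(T/4)>0$
by \eqref{pair}. Let $r_j=2^{-j}$ and $\alpha_j=r_j/\sqrt{\sigma(r_j)}$. For
all $j$ from some $j_0$ on, there is a first time $t_j\le T/4$ at which
$z=r_j$. Apply Lemmas~\ref{endpoint}(a) and \ref{doubling}(a) on the intervals
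$[t_{j+1},t_j]$ and sum:
\[
\sum_{j\ge j_0}\frac{\alpha_j}{1+G_{r_j}(x)}
\le12\cdot2^{n+3}\int_0^{T/4}H\,dt<\infty .
\]
But $\alpha_j\ge\Phi(r_{j+1})-\Phi(r_j)$, so $\sum\alpha_j=\infty$ by
\eqref{osgood}. By Lemma~\ref{series}, $x$ lies in a Lebesgue null set which
depends only on $N$.

The union of these null sets is $\mu_0$-negligible, and the sets $Y_N$
increase. Hence $\eta$ is concentrated on a Borel set on which $e_0$ is
injective. Thus $\eta=X_\#\mu_0$ for a Borel map $X:\Omega\to C(I;\Omega)$
with $X(x)(0)=x$. Applying this to the mean of two optimal path measures shows
that they are equal. By Proposition~\ref{basic}(a), {\bf L} and {\bf K} have
unique minimizers, and $e_T\circ X$ is the unique solution of {\bf M}.

Now let $\sigma=r^2$ and $t\in I_0$. For integers $N,N'$, consider the curves
of $\Gamma_u$, with $Y=Y_N$, which start in $\{\sup_rG_r\le N'\}$. By
Lemma~\ref{endpoint}(b), these countably many families together carry $\eta$.
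Within one family, Lemma~\ref{doubling}(b) applies on $[0,T/4]$ with a fixed
$\Lambda$. Together with \eqref{pair}, it gives
\[
d(\g_1(0),\g_2(0))\le C\,d(\g_1(t),\g_2(t)).
\]
So $\g(0)$ is a Lipschitz function of $\g(t)$ on each family. If
$V\subset\Omega$ is Lebesgue null, the curves of these families with
$\g(t)\in V$ therefore start in a null set. Hence $\mu_{(t)}(V)=0$.

\medskip\noindent{\bf iv)} Except for the uniqueness of integral curves and
\eqref{loglip}, the argument is the usual one; compare [W, Section 5]. Define
$\Gamma$ by \eqref{calib}. The functional
$A(\g)-\psi(\g(T),T)+\psi(\g(0),0)$ is nonnegative and lower semicontinuous.
Its integral against an optimal path measure is ${\cal K}-{\cal E}=0$. So
$\Gamma$ is compact and carries every optimal path measure. Any two of its
curves form an optimal pair, because $\psi$ is a sub-solution. The proofs of
i) and ii) therefore apply to this $\Gamma$.

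Each $\g\in\Gamma$ satisfies $\psi(\g(t),t)-\psi(\g(s),s)=A_s^t(\g)$ for all
$s<t$. Being minimal, it is $C^2$ and solves $\ddot\g=\nabla_xP(\g,t)$. Hence
$\Gamma$ is compact in $C^1$. For $t\in I_0$ set
\[
\ops(x,t)=\min_y\,[\psi(y,0)+J(y,x,0,t)],\qquad
\ups(x,t)=\max_y\,[\psi(y,T)-J(x,y,t,T)].
\]
These functions are continuous, and $\ups\le\psi\le\ops$ with equality on
$K_0$.

Fix $\g\in\Gamma$ and $t\in I_0$. For $(y,t')$ near $(\g(t),t)$, test
$\ops(y,t')$ with the curve $s\mapsto\g(s)+\frac s{t'}(y-\g(t'))$. This gives
a $C^1$ function of $(y,t')$ which lies above $\ops$ and touches it at
$(\g(t),t)$. In the same way $\ups$ is touched there from below by a $C^1$
function. Hence $\ups,\psi,\ops$ are differentiable at $(\g(t),t)$, with the
same derivative. At this point the sub-solution property gives
\[
\psi_t+w\cdot\nabla_x\psi\le\tfrac12|w|^2+P\qquad\text{for all }w\in\R^n,
\]
with equality for $w=\dot\g(t)$. So $\nabla_x\psi=\dot\g(t)$ and \eqref{hj}
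holds. The continuity of $v$ on $K_0$ follows from the compactness of $\Gamma$
in $C^1$. If $\eta$ is optimal, each point of the support of its orbit lies on
a curve $\g\in{\rm supp}\,\eta$. There $v=\dot\g$, whichever maximizer $\psi$
is used.

Let $\xi:[s,t]\to\Omega$ be an integral curve of $v$ with graph in $K_0$. By
\eqref{hj}, $\psi(\xi(t),t)-\psi(\xi(s),s)=A_s^t(\xi)$. Extend $\xi$ to
$[0,s]$ and $[t,T]$ by the curves of $\Gamma$ through its end points. The
resulting curve satisfies \eqref{calib}, so $\xi$ is an arc of a curve of
$\Gamma$.

Finally, let $\sigma=r^2$ and $t\in[2\delta,T-2\delta]$. Apply
Lemma~\ref{tube} on $[0,t]$ and on $[t,T]$, with $\theta=\theta_{t,t,\delta}$,
to curves which realize $\ops(x,t)$ and $\ups(x,t)$. We obtain
\[
\ops^{[r]}\le\ops+cr^2,\qquad\ups^{[r]}\ge\ups-cr^2,\qquad
c=\delta^{-1}+\int_\delta^{T-\delta}\kappa .
\]
Thus $\Delta_x\ops\le2(n+2)c$ and $\Delta_x\ups\ge-2(n+2)c$ at time $t$.
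Lemma~\ref{sandwich} provides a function $f$ between $\ups(\cdot,t)$ and
$\ops(\cdot,t)$ with $|\Delta f|\le2(n+2)c+1$. It satisfies
$\nabla f=v(\cdot,t)$ on $K^{(t)}$. Now \eqref{loglip} is the classical
log-Lipschitz estimate for the gradient of a periodic function with bounded
Laplacian. \qed

\subsection{Proof of the Sharpness Theorem}
We construct $\psi$ and define $P$ by \eqref{hj}. The flow of $\nabla_x\psi$
will compress Lebesgue measure onto a Cantor set, split each point of this set
into $2^n$ points, and expand the set again. Flows which exchange digits go
back to Aizenman [Ai]. Colombo and Kumar [CK] expand a Cantor set onto a cube
by a divergence-free field with an arbitrary non-Osgood modulus, moving many
scales at once. Our Step~2 also moves many scales at once. However, our field
must be a gradient, and the modulus is imposed on $P$.

\medskip\noindent{\em Step 1: infinite compositions.} Let $q=3/4$. Call a
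sequence of maps $f_j:\Omega\to\Omega$, $j\ge1$, {\em admissible} if there are
$\Psi_j\in C^1(\Omega\times[0,1])$, vanishing for $s$ near $0$ and $1$, such
that:
\begin{itemize}
\item $\nabla_x\Psi_j(x,s)$ is Lipschitz in $x$, uniformly in $s$, and $f_j$
is the time-one map of its flow;
\item $Q_j=\partial_s\Psi_j+\frac12|\nabla_x\Psi_j|^2$ is $C^1$ and, with $C$
independent of $j$,
\[
\|\Psi_j\|_{C^1}+\|Q_j\|_{C^1}\le Cq^j,\qquad
{\rm Lip}_x(\nabla_xQ_j)\le C .
\]
\end{itemize}
Let $\rho_j=q^{j/2}$. Then $\sum\rho_j/\sqrt{\sigma(\rho_j)}<\infty$, because
\eqref{osgood} fails and
\[
\int_{\rho_{j+1}}^{\rho_j}\frac{dr}{\sqrt{\sigma(r)}}
\ge(1-\sqrt q)\frac{\rho_j}{\sqrt{\sigma(\rho_j)}} .
\]
Set $\tau_j=c\,(\rho_j/\sqrt{\sigma(\rho_j)}+j^{-2})$, with $c$ chosen so that
$\sum\tau_j=T/3$, and let $t_j=\tau_1+\dots+\tau_j$, $t_0=0$. Given an
admissible sequence, define on $[t_{j-1},t_j]$
\[
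\psi(x,t)=\tau_j^{-1}\Psi_j(x,s),\qquad P(x,t)=\tau_j^{-2}Q_j(x,s),\qquad
s=\frac{t-t_{j-1}}{\tau_j}.
\]
Then \eqref{hj} holds. Since $q^j\tau_j^{-3}\to0$, both functions extend to
$C^1$ functions on $\Omega\times[0,T/3]$ which vanish, together with their
first derivatives, at $t=0$ and $t=T/3$. On $[t_{j-1},t_j]$ the left side of
\eqref{second} is at most
\[
C\tau_j^{-2}\min(|h|^2,\rho_j^2)
\le C'\frac{\sigma(\rho_j)}{\rho_j^2}\min(|h|^2,\rho_j^2)\le C'\sigma(|h|).
\]
The last step uses the two monotonicity properties of a modulus. Exactly one
integral curve of $\nabla_x\psi$ starts from each $x$ at time $0$, and it ends
at $\lim_jf_j\circ\dots\circ f_1(x)$ at time $T/3$.

We call $(\psi,P)$ the {\em block} of the sequence. The {\em reversed block}
$(-\psi(x,T/3-t),\,P(x,T/3-t))$ also satisfies \eqref{hj} and \eqref{second}.
It has the same integral curves, run backwards.

\medskip\noindent{\em Step 2: from a Cantor set to the torus.} Let
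$C_0=[0,1]$, and let $C_j$ be the union of the images of $C_{j-1}$ under the
two maps $x\mapsto x/4+1/8+a/2$, $a\in\{0,1\}$. The probability densities
$m_j=2^j1_{C_j}$ satisfy $m_j\le2m_{j-1}$. Their distribution functions lie
within $2^{-j}$ of the Cantor function $F$ of $C_\infty=\bigcap C_j$. Define
\[
p_0=1,\qquad p_j=\tfrac12(p_{j-1}+m_j),\qquad F_j(x)=\int_0^xp_j ,
\]
where the densities are extended periodically. Since
$p_{j-1}\ge m_{j-1}/2$, we have $1/2\le p_j/p_{j-1}\le5/2$. On $[0,1]$,
\[
\|F_j-F\|_\infty\le\tfrac12\|F_{j-1}-F\|_\infty+2^{-j-1},
\qquad\text{so}\qquad\|F_j-F\|_\infty\le Cq^j .
\]
Each $p_j$ is even. So $F_j\circ F_{j-1}^{-1}(y)-y$ is odd and periodic, and
it is the derivative of a periodic function $g_j$ with $g_j(0)=0$. By the
bounds above,
\[
|g_j|+|g_j'|\le Cq^j,\qquad-\tfrac12\le g_j''\le\tfrac32 .
\]

For $\vartheta\in[0,1]$ the map $y\mapsto x=y+\vartheta g_j'(y)$ is uniformly
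bi-Lipschitz. Define $U_j(x,\vartheta)=g_j(y)+\frac\vartheta2g_j'(y)^2$.
Differentiation gives $\partial_xU_j=g_j'(y)$ and
$\partial_\vartheta U_j=-\frac12g_j'(y)^2$ a.e. Both expressions are
continuous, so $U_j\in C^1$. Fix a smooth function
$\vartheta:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, and set
\[
\Psi_j(x,s)=\vartheta'(s)\sum_{i=1}^nU_j(x_i,\vartheta(s)),
\qquad\text{so that}\qquad
Q_j=\vartheta''(s)\sum_{i=1}^nU_j(x_i,\vartheta(s)).
\]
The flow is $x_i=y_i+\vartheta(s)g_j'(y_i)$, and $f_j$ acts as
$F_j\circ F_{j-1}^{-1}$ in each coordinate. This sequence is admissible, and
the limit of its compositions is
\[
{\bf F}(x)=(F(x_1),\dots,F(x_n)).
\]

For $a\in\{0,1\}^n$ let $S_a(x)=x/4+(1/8,\dots,1/8)+a/2$. Each point of
$Z=C_\infty^n$ has a unique {\em address} $(a_1,a_2,\dots)$: it lies in all
the cubes $S_{a_1}\cdots S_{a_j}([0,1]^n)$. Its image under ${\bf F}$ is
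$\sum_j2^{-j}a_j$. Let $\zeta$ be the probability measure on $Z$ for which the
$a_j$ are independent and uniform. Then ${\bf F}_\#\zeta$ is Lebesgue measure.
Off $C_\infty$, the function $F$ takes only dyadic rational values. Hence a
point with no dyadic rational coordinate has exactly one ${\bf F}$-preimage in
$\Omega$.

\medskip\noindent{\em Step 3: the shift.} The $4^n$ cubes $S_aS_b([0,1]^n)$
are disjoint and lie in $(0,1)^n$. We move each of them to the position of
$S_bS_a([0,1]^n)$, keeping them disjoint and inside $(0,1)^n$. To do so,
shrink them about their centers, move the centers, and expand them again. The
middle step is possible because, for $n\ge2$, the space of configurations of
distinct labelled points in $(0,1)^n$ is connected. We obtain smooth centers
$c_i(s)$ and a smooth common side length $w(s)>0$, all constant near $s=0$ and
$s=1$. Choose smooth cutoffs $\chi_i(x,s)$, equal to $1$ near the $i$-th
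moving cube, with disjoint compact supports in $(0,1)^n\times[0,1]$. Set
\[
\Psi(x,s)=\sum_i\chi_i(x,s)
\Big[\dot c_i\cdot(x-c_i)+\frac{\dot w}{2w}|x-c_i|^2\Big].
\]
The time-one map of $\nabla_x\Psi$ translates $S_aS_b([0,1]^n)$ onto
$S_bS_a([0,1]^n)$.

On each cube $S([0,1]^n)$, where $S=S_{a_1}\cdots S_{a_{j-1}}$, define
$\Psi_j(x,s)=16^{1-j}\Psi(S^{-1}x,s)$, and let $\Psi_j=0$ elsewhere. On such a
cube $Q_j=16^{1-j}Q_1(S^{-1}x,s)$, so the sequence is admissible. On $Z$, the
map $f_j$ exchanges the entries $j$ and $j+1$ of the address. Therefore
\[
f_j\circ\dots\circ f_1:\ (a_1,a_2,\dots)\longmapsto
(a_2,\dots,a_{j+1},a_1,a_{j+2},\dots).
\]
The limit map $\Sigma:\Omega\to\Omega$ thus acts on $Z$ as the shift. In
particular ${\bf F}\circ\Sigma=2{\bf F}$ modulo $\mathbb Z^n$ on $Z$.

\medskip\noindent{\em Step 4: conclusion.} Use the reversed block of Step~2 on
$[0,T/3]$, the reversed block of Step~3 on $[T/3,2T/3]$, and the block of
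Step~2 on $[2T/3,T]$. This gives $\psi,P\in C^1(\Omega_I)$ satisfying
\eqref{hj} and \eqref{second}. For each $x\in\Omega$ there is exactly one
integral curve $\g_x$ of $\nabla_x\psi$ with $\g_x(2T/3)=x$. It satisfies
\[
\g_x(0)={\bf F}(\Sigma x),\qquad\g_x(T/3)=\Sigma x,\qquad
\g_x(T)={\bf F}(x).
\]
Let $\eta$ be the image of $\zeta$ under $x\mapsto\g_x$. Then
$(e_0,e_T)_\#\eta$ is the image of Lebesgue measure under $y\mapsto(2y,y)$.
Both of its marginals are Lebesgue measure.

Since $\psi$ solves \eqref{hj} and vanishes at $t=0$ and $t=T$, every $H^1$
curve satisfies
\[
A(\g)=\frac12\int_0^T|\dot\g-\nabla_x\psi(\g,t)|^2dt .
\]
So $A\ge0$ and $A(\eta)=0$. Hence $\eta$ is optimal, and every optimal path
measure is concentrated on the curves $\g_x$. For a.e.\ $y$, only one of these
curves ends at $y$. Thus $\eta$ is the only optimal path measure.

By Proposition~\ref{basic}(a), {\bf L} and {\bf K} have unique minimizers. The
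optimal plan splits each starting point into $2^n$ points of equal weight, so
it is not induced by a map. Since $J$ is continuous and $\mu_0$ has no atoms,
${\cal M}={\cal K}$ by [Am, Theorem 2.1]. Therefore {\bf M} has no solution.

Finally, let $0<s<T/3$ and $2T/3<t<T$. By Proposition~\ref{basic}(b),
$(e_s,e_t)_\#\eta$ is the only optimal plan between its marginals. The point
$\g_x(s)$ is a function of $\Sigma x$, while $\g_x(t)$ determines $x$. Under
$\zeta$, the first entry of the address of $x$ is independent of $\Sigma x$.
So this plan is not induced by a map. \qed

\section{Appendix}
\begin{proof}[Proof of Proposition~\ref{basic}]
By Fatou's lemma and the compact embedding of $H^1$ in $C$, the action $A$ is
lower semicontinuous on $C(I;\Omega)$ and has compact sublevel sets. Hence $J$
is lower semicontinuous and is attained when finite. By Prokhorov's theorem,
$A(\eta)$ also has compact sublevel sets, and its minimum is attained.

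The minimal curves form a Borel set whose fibers over the end points are
compact. So there is a Borel choice of a minimal curve for each $(x,y)$ with
$J(x,y)<\infty$. It lifts any plan of finite cost to a path measure whose
action is this cost. Since also $A(\g)\ge J(\g(0),\g(T))$, we get
${\cal K}=\min A(\eta)$ and the statements of (a) on curves and plans.
Lemma~\ref{super} and Corollary~\ref{average} give ${\cal L}=\min A(\eta)$ and
the statement on orbits.

Clearly ${\cal E}\le{\cal K}$. For $P\in C^1$, equality and the existence of a
maximizer are the first part of the Main Theorem of [W]. (One can take
$\psi(x,t)=\min_y[\psi_0(y)+J(y,x,0,t)]$, where $\psi_0$ is a Lipschitz
Kantorovich potential.) For general $P$, choose smooth $P_k\uparrow P$, with
actions $A_k$. Sub-solutions for $P_k$ are sub-solutions for $P$, so
${\cal E}\ge\min A_k(\eta)$. The functionals $A_k(\eta)$ increase to $A(\eta)$
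and have compact sublevel sets. Hence their minima converge to ${\cal K}$.

For (b), let $\lambda$ be a plan of finite cost between $(e_s)_\#\eta$ and
$(e_t)_\#\eta$. Lift it to minimal curves on $[s,t]$. Glue the lift, along the
common marginals, to the restrictions of $\eta$ to $[0,s]$ and $[t,T]$. The
resulting path measure $\eta'$ satisfies $A(\eta')\ge A(\eta)$, whence
\[
\int J(\cdot,\cdot,s,t)\,d\lambda\ge\int A_s^t\,d\eta
\ge\int J(\g(s),\g(t),s,t)\,d\eta .
\]
So $(e_s,e_t)_\#\eta$ is optimal. If $\lambda$ is optimal as well, equality
holds throughout and $\eta'$ is optimal.
\end{proof}

\noindent{\bf Example} (for Remark (iii)). Let $n\ge2$. The
Calder\'on--Zygmund estimate fails in $L^\infty$, so there are smooth periodic
functions $\phi_j$ with $\|\Delta\phi_j\|_\infty\le2^{-j}$ and
$\|D^2\phi_j\|_\infty\ge j$. Choose disjoint intervals
$[t_j,t_j+\eps_j]\subset(0,T/2)$, converging to $T/2$, so short that
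\[
\sum_j\eps_j\big(\|D^2\phi_j\|_\infty
+\|\Delta|\nabla\phi_j|^2\|_\infty\big)<\infty .
\]
Fix $0\ne\chi\in C_c^\infty(0,1)$, let
\[
\psi(x,t)=\sum_j\chi\Big(\frac{t-t_j}{\eps_j}\Big)N_j^{-2}\phi_j(N_jx),
\]
and define $P$ by \eqref{hj}. If the integers $N_j$ grow fast enough, then
$\psi,P\in C^1(\Omega_I)$. Both $\|\Delta_xP(\cdot,t)\|_\infty$ and
$\|D_x^2\psi(\cdot,t)\|_\infty$ are integrable in $t$. So $P$ is of class
$(r^2,\kappa)$ with $\kappa\in L^1(I)$, and $\nabla_x\psi$ generates a flow of
homeomorphisms of $\Omega$. Let $\mu_0$ be Lebesgue measure and $\mu_1$ its
image under this flow. The flow lines satisfy \eqref{calib}. Hence $\psi$ is a
maximizer of {\bf E}, and the optimal orbit has full support. But
$v=\nabla_x\psi$ is not locally Lipschitz near $t=T/2$.

\begin{center}{\bf References}\end{center}
\begin{description}
\item{[Ai]} M. Aizenman: {\it On vector fields as generators of flows: a
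counterexample to Nelson's conjecture}, Ann. of Math. {\bf 107} (1978),
287--296.
\item{[Am]} L. Ambrosio: {\it Lecture notes on optimal transport problems},
Lecture Notes in Math. {\bf 1812}, Springer, 2003, 1--52.
\item{[AGS]} L. Ambrosio, N. Gigli \& G. Savar\'e: {\it Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\item{[BGMS]} M. Beiglb\"ock, M. Goldstern, G. Maresch \& W. Schachermayer:
{\it Optimal and better transport plans}, J. Funct. Anal. {\bf 256} (2009),
1907--1927.
\item{[BB]} P. Bernard \& B. Buffoni: {\it Optimal mass transportation and
Mather theory}, J. Eur. Math. Soc. {\bf 9} (2007), 85--121.
\item{[B1]} Y. Brenier: {\it Polar factorization and monotone rearrangement of
vector-valued functions}, Comm. Pure Appl. Math. {\bf 44} (1991), 375--417.
\item{[B2]} Y. Brenier: {\it Minimal geodesics on groups of volume-preserving
maps and generalized solutions of the Euler equations}, Comm. Pure Appl. Math.
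{\bf 52} (1999), 411--452.
\item{[CN]} T. H. Colding \& A. Naber: {\it Sharp H\"older continuity of
tangent cones for spaces with a lower Ricci curvature bound and applications},
Ann. of Math. {\bf 176} (2012), 1173--1229.
\item{[CK]} R. Colombo \& A. Kumar: {\it Sharpness of the Osgood criterion for
the continuity equation with divergence-free vector fields},
arXiv:2601.12096.
\item{[D]} Q. Deng: {\it H\"older continuity of tangent cones in RCD(K,N)
spaces and applications to non-branching}, arXiv:2009.07956.
\item{[FF]} A. Fathi \& A. Figalli: {\it Optimal transportation on non-compact
manifolds}, Israel J. Math. {\bf 175} (2010), 1--59.
\item{[FM]} A. Figalli \& V. Mandorino: {\it Fine properties of minimizers of
mechanical Lagrangians with Sobolev potentials}, Discrete Contin. Dyn. Syst.
{\bf 31} (2011), 1325--1346.
\item{[GM]} N. Gigli \& S. Mosconi: {\it The abstract Lewy--Stampacchia
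inequality and applications}, J. Math. Pures Appl. {\bf 104} (2015), 258--275.
\item{[Mar]} C. Marchal: {\it How the method of minimization of action avoids
singularities}, Celestial Mech. Dynam. Astronom. {\bf 83} (2002), 325--353.
\item{[Mat]} J. N. Mather: {\it Action minimizing invariant measures for
positive definite Lagrangian systems}, Math. Z. {\bf 207} (1991), 169--207.
\item{[RS]} T. Rajala \& K.-T. Sturm: {\it Non-branching geodesics and optimal
maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential
Equations {\bf 50} (2014), 831--846.
\item{[S]} F. Santambrogio: {\it Regularity via duality in calculus of
variations and degenerate elliptic PDEs}, J. Math. Anal. Appl. {\bf 457}
(2018), 1649--1674.
\item{[V]} C. Villani: {\it Optimal Transport: Old and New}, Springer, 2009.
\item{[W]} G. Wolansky: {\it Optimal transportation in the presence of a
prescribed pressure field}, arXiv:math-ph/0306070.
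\end{description}
\end{document}
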